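\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gp}{\wh{\mathfrak{g}}^{\,+}}
\newcommand{\nm}{\wh{\mathfrak{n}}^{\,-}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
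\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf An elementary proof of commutativity of the higher\\
trigonometric Gaudin Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Molev and Ragoucy that their higher
Hamiltonians for the trigonometric $\gl_N$ Gaudin model commute. The
Hamiltonians are written as sums of diagonal entries of resolvents and shown to
produce singular vectors in a Verma module. Neither quantum groups nor results on
the rational Gaudin model are used.
\end{abstract}

\section{Introduction}
\label{sec:int}

There are two established ways to show that higher Gaudin Hamiltonians commute.
Feigin, Frenkel and Reshetikhin~\cite{ffr} obtain the Hamiltonians from the
{\em center at the critical level}, while Talalaev~\cite{t} obtains them by
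degenerating a {\em Bethe subalgebra}. Both methods were devised for the rational
model, and both have since been carried over to the trigonometric model,
whose quadratic Hamiltonians were studied by Jur\v{c}o~\cite{j}.

The trigonometric model is attached to the subalgebra $\gp\subset\gl_N[t^{-1}]$
whose basis consists of the elements $E_{ij}$ with $i\leqslant j$ and all
$E_{ij}[-n]=E_{ij}\,t^{-n}$ with $n\geqslant 1$. Its {\em classical $r$-matrix} is
\begin{equation}\label{rx}
r(x)=\sum_{i,j=1}^N\Big(\frac{1+x}{1-x}+\sgn(j-i)\Big)\,e_{ij}\ot e_{ji},
\end{equation}
where the $e_{ij}$ are the matrix units and $\sgn(0)=0$, and its Lax matrix $X(u)$
has the entries
\begin{equation}\label{xu}
X_{ij}(u)=\big(1+\sgn(j-i)\big)E_{ij}+2\sum_{n=1}^{\infty}E_{ij}[-n]\,u^n .
\end{equation}
In the notation of \cite{mr} this matrix is $-\Lc^+(u)$.

Molev and Ragoucy~\cite{mr} wrote down differential operators $\theta_m$ in terms
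of $X(u)$ and proved that their coefficients commute in $\U(\gp)$. They follow
Talalaev's method. Their argument rests on the commutativity of the Bethe
subalgebra of $\U_q(\wh\gl_N)$, on the Newton identities for $q$-Manin
matrices~\cite{cfrs} and on a partial trace formula from \cite{km}, after which
the limit $q\to1$ has to be computed. The other method was applied by Ilin,
Kamnitzer and Rybnikov~\cite{ikr}; see also \cite[Sec.~5]{fru}. There the
trigonometric Gaudin algebras are defined as Hamiltonian reductions of the
rational ones and inherit their commutativity. A proof of the theorem along those
lines requires the rational theory, and also an identification of the coefficients
of $\theta_m$ as elements of the reduced algebra.

The proof given here needs only the commutation relations and the
Poincar\'e--Birkhoff--Witt theorem. We first observe that the generating function
of the $\theta_m$ is a sum of $N$ diagonal entries of resolvents. After a diagonal
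shift, we apply this sum to a singular vector of a Verma module over $\wh\gl_N$.
Each Chevalley generator annihilates all but two of the $N$ terms, and the
contributions of these two cancel. Finally, the symbol of a nonzero singular
vector always contains a monomial in the diagonal elements $E_{ii}[-n]$, whereas
the symbol of a commutator of two elements of weight zero never does.

Several ideas are borrowed. The use of singular vectors at the critical level goes
back to \cite{ffr}, and the diagonal parameter of the trigonometric model is
interpreted as the highest weight of a Verma module in \cite{ikr}. In the rational
case, invariance was checked on generators by Chervov and Molev~\cite{cm}, who
worked with a column-determinant. Lemma~\ref{lem:col} below rests on a shifted form
of the facts that the rational Lax operator is a Manin matrix and that the Manin
property passes to the inverse matrix; see \cite{cf}, \cite{cfr}.
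Lemma~\ref{lem:symb} is an easy version of the fact that singular vectors in a
generic Verma module at the critical level are determined by their Harish-Chandra
projections; see Gorelik~\cite{g} and the earlier work of Ku~\cite{k}. The
versions we need are proved in full.

\section{Higher Hamiltonians}
\label{sec:ham}

As usual, a subscript shows the copy of $\End\CC^N$ in a tensor product in which a
matrix is placed. The bracket of $\gp$ has the standard $r$-matrix form
\begin{equation}\label{xx}
\big[X_1(u),X_2(v)\big]=\big[r_{12}(u/v),\,X_1(u)+X_2(v)\big].
\end{equation}
Indeed, the faithful representation $E_{ij}\mapsto-e_{ji}$ of $\gl_N$ takes
$X_1(u)$ to $-r_{13}(u/t)$ and turns \eqref{xx} into the classical Yang--Baxter
equation for \eqref{rx}.

Set $\Lc=2u\,\di_u+X(u)$ and
\[
T(y)=\sum_{i,j=1}^N t_{ij}\;e_{ij}\ot e_{ji},\qquad
t_{ij}=\frac{1}{1-y\sgn(j-i)}.
\]
The operators $\theta_m\in\U(\gp)[[u]][\di_u]$ of \cite{mr} are determined by the
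expansion
\begin{equation}\label{theta}
\sum_{m=1}^{\infty}\theta_m\,y^m=\sum_{s=1}^{\infty}y^s\,
\tr_{1,\dots,s}\,T_{s-1\,s}(y)\dots T_{12}(y)\,\Lc_1\dots\Lc_s .
\end{equation}
By the {\em coefficients} of $\theta_m$ we mean the elements of $\U(\gp)$ which
multiply the monomials $u^k\di_u^{\,l}$. The next section is devoted to the
following result \cite[Theorem~2.1]{mr}.

\begin{thm}\label{thm:commut}
The subalgebra of $\U(\gp)$ generated by the coefficients of all the operators
$\theta_m$, $m\geqslant1$, is commutative.
\end{thm}

\section{Proof of Theorem~\ref{thm:commut}}
\label{sec:proof}

For $N=1$ the Lie algebra $\gp$ is abelian, so let $N\geqslant2$. Our first task
is to sum the series \eqref{theta}. For $j=1,\dots,N$ introduce the diagonal matrix
\[
S_j=\sum_{i=1}^N\sgn(j-i)\,e_{ii}.
\]

\begin{lem}\label{lem:sum}
We have $\theta_m=\sum_{j=1}^N\big((\Lc+S_j)^m\big)_{jj}$ for all $m\geqslant 1$.
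\end{lem}

\begin{proof}
Let $e_1,\dots,e_N$ be the standard basis of $\CC^N$. The product
$T_{s-1\,s}(y)\dots T_{12}(y)$ acts by
\[
e_j\ot e_{i_1}\ot\dots\ot e_{i_{s-1}}\mapsto
t_{i_1j}\dots t_{i_{s-1}j}\;e_{i_1}\ot\dots\ot e_{i_{s-1}}\ot e_j .
\]
Put $Q_j=(1-yS_j)^{-1}=\diag[t_{1j},\dots,t_{Nj}]$. As $t_{jj}=1$, the $s$-th trace
in \eqref{theta} equals
\[
\sum_{j,i_1,\dots,i_{s-1}}\Lc_{ji_1}\,t_{i_1j}\,\Lc_{i_1i_2}\dots
t_{i_{s-1}j}\,\Lc_{i_{s-1}j}=\sum_{j}\big(Q_j(\Lc\,Q_j)^s\big)_{jj}.
\]
It remains to note that
$\sum_{s\geqslant0}y^s\,Q_j(\Lc\,Q_j)^s=(1-yS_j-y\Lc)^{-1}$.
\end{proof}

Adjoin central variables $\la_1,\dots,\la_N$, and let $\Rc$ be the algebra of
Laurent series in $z^{-1}$ over $\U(\gp)[\la_1,\dots,\la_N][[u]][\di_u]$. For a
diagonal matrix $D$ over $\CC[\la_1,\dots,\la_N]$ consider the resolvent
\[
G^D=(z-\Lc-D)^{-1}=\sum_{m=0}^{\infty}(\Lc+D)^m\,z^{-m-1},
\]
with entries $G^D_{ij}\in\Rc$. The elements $E_{ii}$ do not occur in brackets of
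elements of $\gp$. Hence there is an automorphism $\tau_D$ of
$\U(\gp)[\la_1,\dots,\la_N]$ which sends $E_{ii}$ to $E_{ii}+D_{ii}$ and fixes the
$\la_i$ and the other basis elements of $\gp$. It takes $\Lc$ to $\Lc+D$, so that
by Lemma~\ref{lem:sum},
\begin{equation}\label{gen}
Nz^{-1}+\sum_{m=1}^{\infty}\tau_D(\theta_m)\,z^{-m-1}=\sum_{j=1}^N G^{D+S_j}_{jj}.
\end{equation}
Since $E_{ii}-e_{ii}$ commutes with $\Lc+D$, and $\Lc\,u^n=u^n(\Lc+2n)$, we also
have
\begin{equation}\label{wt}
[E_{ii},G^D_{kl}]=(\de_{ik}-\de_{il})\,G^D_{kl}
\qquad\text{and}\qquad G^D u^n=u^n\,G^{D+2n}.
\end{equation}
In particular, the coefficients of $\tau_D(\theta_m)$ have {\em weight zero}, that
is, they commute with all $E_{ii}$.

We will need one quadratic relation between entries of resolvents.

\begin{lem}\label{lem:col}
Let $a\ne b$ and $\wt D=D+2e_{aa}$. Then
\[
G^{\wt D}_{ba}-G^{D}_{ba}=2\,G^{\wt D+S_a-S_b}_{aa}\,G^{D}_{ba}.
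\]
\end{lem}

\begin{proof}
Let $P=\sum_{i,j}e_{ij}\ot e_{ji}$ and
$S=\sum_jS_j\ot e_{jj}=-\sum_ie_{ii}\ot S_i$, so that
$r(u/v)=\frac{v+u}{v-u}\,P+SP$. As $P$ commutes with $X_1(u)+X_2(u)$, relation
\eqref{xx} at $v=u$ reads
\[
[X_1,X_2]=W P,\qquad W=2u\,(X_1'-X_2')+[S,X_1+X_2],
\]
where the prime is the derivative in $u$. Therefore the operators
\[
A=z-\Lc_1+S\qquad\text{and}\qquad B=PAP=z-\Lc_2-S
\]
satisfy $[A,B]=[X_1,X_2]-W=W(P-1)$. If $\xi\in\CC^N\ot\CC^N\ot\Rc$ is symmetric,
$P\xi=\xi$, then $PAB\,\xi=BA\,\xi=AB\,\xi$. Thus $AB$ preserves symmetric tensors,
and so does its inverse $B^{-1}A^{-1}=z^{-2}\sum_{k\geqslant0}(1-z^{-2}AB)^k$. Now
$A^{-1}=\sum_jG^{-S_j}\ot e_{jj}$ and $B^{-1}=\sum_ie_{ii}\ot G^{-S_i}$, so the
tensor
\[
B^{-1}A^{-1}(e_a\ot e_a)=\sum_{i,j}e_i\ot e_j\ot G^{-S_i}_{ja}\,G^{-S_a}_{ia}
\]
is symmetric. Equate its components at $e_a\ot e_b$ and $e_b\ot e_a$ and apply
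$\tau_{\wt D+S_a}$ to get
\begin{equation}\label{manin}
G^{\wt D}_{ba}\,G^{\wt D}_{aa}=G^{\wt D+S_a-S_b}_{aa}\,G^{\wt D}_{ba}.
\end{equation}
The resolvent identity $G^{\wt D}-G^D=2\,G^{\wt D}e_{aa}\,G^D$ gives
$G^{\wt D}_{ia}\,(1-2\,G^D_{aa})=G^D_{ia}$ for all $i$. Multiplying \eqref{manin} by
$1-2\,G^D_{aa}$ on the right, we therefore find that
$G^{\wt D}_{ba}\,G^{D}_{aa}=G^{\wt D+S_a-S_b}_{aa}\,G^{D}_{ba}$. By the resolvent
identity again, the left hand side is $\frac12(G^{\wt D}_{ba}-G^D_{ba})$.
\end{proof}

Now regard $\gp$ as a subalgebra of the affine Lie algebra
$\wh\gl_N=\gl_N[t,t^{-1}]\oplus\CC K$, in which $K$ is central and
\begin{equation}\label{aff}
\big[E_{ij}[p],E_{kl}[s]\big]=\de_{kj}\,E_{il}[p+s]-\de_{il}\,E_{kj}[p+s]
+p\,\de_{p,-s}\,K\Big(\de_{kj}\,\de_{il}-\frac{\de_{ij}\,\de_{kl}}{N}\Big).
\end{equation}
We have $\wh\gl_N=\gp\oplus\CC K\oplus\nm$, where $\nm$ is spanned by the $E_{ij}$
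with $i>j$ and all $E_{ij}[n]$ with $n\geqslant1$. The {\em universal Verma module
at the critical level} is the quotient $M$ of $\U(\wh\gl_N)$ by the left ideal
generated by $\nm$ and $K+N$. It is a free $\U(\gp)$-module generated by the image
$\vac$ of $1$. Since $[E_{ii},\nm]\subset\nm$, the rules
$x\vac\mapsto xE_{ii}\vac$ define pairwise commuting endomorphisms of the
$\wh\gl_N$-module $M$, and we let the $\la_i$ act by these endomorphisms. Consider
the space of singular vectors
\[
Z=\{w\in M\ |\ \nm w=0\ \text{ and }\ E_{ii}\,w=\la_i\,w\ \text{ for all }i\},
\]
which contains $\vac$. Set
\[
\mu=\diag[\la_1,\dots,\la_N]-\rho,\qquad \rho=\diag[N-1,N-3,\dots,-N+1].
\]

\begin{lem}\label{lem:sing}
The coefficients of the operators $\tau_\mu(\theta_m)$ preserve $Z$.
\end{lem}

\begin{proof}
Let $w\in Z$. We apply elements of $\Rc$ to $w$ coefficient by coefficient. By
\eqref{gen} and \eqref{wt}, we only have to show that $\nm$ annihilates
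$\sum_jG^{\mu+S_j}_{jj}w$. The elements $\sum_iE_{ii}[n]$ with $n\geqslant1$ are
central and annihilate $\vac$, so they act on $M$ as zero. Together with the
Chevalley generators $E_{21},\dots,E_{N\,N-1},E_{1N}[1]$ of $\wh\sll_N$ they
generate $\nm$. So it is enough to consider
\[
f=E_{ba}[n],\qquad\text{where}\quad (a,b,n)=(i,i+1,0)\quad\text{or}\quad(N,1,1).
\]
In both cases $b-a+nN=1$ and
\begin{equation}\label{sgn}
\sgn(j-a)-\sgn(j-b)=\de_{ja}+\de_{jb}-2n,\qquad j=1,\dots,N.
\end{equation}
Put $\ve=u^ne_{ab}$, $\si=e_{aa}-e_{bb}$ and $h=E_{aa}-E_{bb}$.

We begin by computing $[f,X]$. Call $d=j-i+kN$ the {\em height} of $E_{ij}[-k]$.
Then \eqref{xu} says that $X_{ij}=\sum_{k\in\ZZ}(1+\sgn d)\,E_{ij}[-k]\,u^k$. Let
$Y$ be the matrix given by the same formula with $\sgn(d+1)$ in place of $\sgn d$.
As $f$ has height $-1$, relation \eqref{aff} gives $[f,X]=[\ve,Y]+2nK\ve$. The
difference $Y-X$ consists of the terms of heights $0$ and $-1$, each with
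coefficient $1$. Its only nonzero entries in row $b$ or column $a$ are thus
$E_{aa}$, $E_{bb}$ and $u^{-n}f$, in the positions $(a,a)$, $(b,b)$ and $(b,a)$.
Hence
\[
[f-\ve,X]=\si f+(2nK-h)\,\ve .
\]
Together with $[2u\,\di_u+D,\ve]=(2n+D_{aa}-D_{bb})\,\ve$, this yields
\[
(f-\ve)(\Lc+D)-(\Lc+D+\si)(f-\ve)=C\ve,\qquad C=D_{aa}-D_{bb}+2n(K+1)+\si-h.
\]
The diagonal matrix $C$ commutes with $\Lc+D+\si$, because $\si-h$ does.
Multiplying by $G^{D+\si}$ on the left and by $G^D$ on the right, we obtain
\[
(f-\ve)\,G^D-G^{D+\si}(f-\ve)=C\,G^{D+\si}\ve\,G^D .
\]
Apply the $(j,j)$ entry of this relation to $w$. Using $fw=0$ and \eqref{wt}, we
come to
\begin{equation}\label{fg}
f\,G^D_{jj}\,w=u^n\Big(\de_{ja}\,G^D_{ba}-\de_{jb}\,G^{D+\si+2n}_{ba}
+C_{jj}\,G^{D+\si+2n}_{ja}\,G^D_{bj}\Big)\,w .
\end{equation}

Now take $D=\mu+S_j$. Since $\rho_{aa}-\rho_{bb}=2(b-a)=2-2nN$, we get from
\eqref{sgn} that
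\[
D_{aa}-D_{bb}=(\la_a-\la_b-2)+2n(N-1)+\de_{ja}+\de_{jb}.
\]
In the last term of \eqref{fg} the element $K$ acts as $-N$, and $h$ acts as
$\la_a-\la_b-2$ by \eqref{wt}. So $C_{jj}$ acts there as
$\de_{ja}+\de_{jb}+\si_{jj}=2\,\de_{ja}$, and \eqref{fg} vanishes unless $j=a$ or
$j=b$. Relation \eqref{sgn} also says that $S_b-S_a=e_{aa}+e_{bb}-2n$, that is,
$\si+2n=2e_{aa}+S_a-S_b$. Writing now $D=\mu+S_a$ and $\wt D=D+2e_{aa}$, we
conclude that
\[
f\sum_{j=1}^NG^{\mu+S_j}_{jj}\,w
=u^n\Big(G^D_{ba}+2\,G^{\wt D+S_a-S_b}_{aa}\,G^D_{ba}-G^{\wt D}_{ba}\Big)\,w,
\]
which is zero by Lemma~\ref{lem:col}.
\end{proof}

Equip $M\cong\U(\gp)$ with the canonical filtration, so that $\gr M=\Sr(\gp)$ is the
polynomial algebra in the basis elements of $\gp$. The {\em symbol} of a nonzero
element is its top degree component in $\Sr(\gp)$. We call a monomial
{\em diagonal} if it involves only the variables $E_{ii}[-n]$ with $n\geqslant0$.

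\begin{lem}\label{lem:symb}
The symbol of any nonzero vector $w\in Z$ contains a diagonal monomial.
\end{lem}

\begin{proof}
Let $\pi$ be the projection of $\wh\gl_N$ to $\gp$ along $\CC K\oplus\nm$. For
$g\in\nm$ and $x_1,\dots,x_p\in\gp$ we have
$g\,x_1\dots x_p\vac=\sum_kx_1\dots[g,x_k]\dots x_p\vac$. By induction on $p$, the
element $g$ preserves the filtration and acts on $\gr M$ as the derivation
extending $x\mapsto\pi[g,x]$. All these derivations annihilate the symbol of $w$.

Let $F\ne0$ be the component of this symbol of highest degree in the $N$ variables
$E_{11},\dots,E_{NN}$. Given a basis element $x=E_{ij}[-n]$ of $\gp$ with $i\ne j$,
take $g=E_{ji}[n]\in\nm$. Then $\pi[g,x]=E_{jj}-E_{ii}$, and $x$ is the only basis
element whose image involves any of those $N$ variables. The part of the derivation
which raises the degree in them is therefore $(E_{jj}-E_{ii})\,\di/\di x$, and it
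must annihilate $F$. Hence $\di F/\di x=0$ for every such $x$, so that all monomials
of $F$ are diagonal.
\end{proof}

To finish the proof, let $x$ and $y$ be two coefficients of the operators
$\theta_1,\theta_2,\dots$, and suppose that $c=[x,y]$ is nonzero. The vector
$\tau_\mu(c)\vac$ lies in $Z$ by Lemma~\ref{lem:sing}. Both $E_{ii}$ and $\la_i$
act on $\gr M$ as multiplication by $E_{ii}$. So this vector is nonzero, and its
symbol is obtained from that of $c$ by the substitution $E_{ii}\mapsto2E_{ii}$. By
Lemma~\ref{lem:symb}, the symbol of $c$ contains a diagonal monomial.

On the other hand, write $\gp=\mathfrak u_-\oplus\mathfrak d\oplus\mathfrak u_+$,
where the three subalgebras are spanned by the basis elements $E_{ij}[-n]$ with
$i>j$, $i=j$ and $i<j$, respectively, and order the basis accordingly. The ordered
monomials which are not diagonal span the subspace
\[
J=\mathfrak u_-\,\U(\gp)+\U(\gp)\,\mathfrak u_+ .
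\]
If such a monomial has weight zero, then it has factors from both $\mathfrak u_-$
and $\mathfrak u_+$. Since $x$ and $y$ have weight zero, we can write $x=x_0+x_1$
and $y=y_0+y_1$ with
\[
x_0,y_0\in\U(\mathfrak d)\qquad\text{and}\qquad
x_1,y_1\in\mathfrak u_-\,\U(\gp)\cap\U(\gp)\,\mathfrak u_+ .
\]
Then $xy-x_0y_0=x_1y+x_0y_1\in J$, and likewise $yx-y_0x_0\in J$. As $\mathfrak d$
is abelian, we get $c\in J$, and so the symbol of $c$ contains no diagonal monomial.
This contradiction proves Theorem~\ref{thm:commut}.\qed

\paragraph{Diagonal shifts.}
The automorphisms $\tau_D$ extend the theorem at once to shifted Lax operators. The
case $D=-\rho$ of the next statement is \cite[Corollary~3.4]{mr}.

\begin{cor}\label{cor:shift}
Theorem~\ref{thm:commut} remains true if $\Lc$ is replaced by $\Lc+D$ in
\eqref{theta}, where $D$ is any complex diagonal matrix.\qed
\end{cor}

\section{Application to the vacuum module}
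\label{sec:vac}

The second theorem of Molev and Ragoucy \cite[Theorem~4.2]{mr} was derived by them
from known invariants of the vacuum module over $\U_q(\wh\gl_N)$. It is also a
specialization of Lemma~\ref{lem:sing}. Let $V_{\rm tr}(\gl_N)$ be the
{\em trigonometric vacuum module}, that is, the quotient of $\U(\wh\gl_N)$ by the left
ideal generated by $\nm$, $E_{11},\dots,E_{NN}$ and $K+N$. A vector of this module
is an {\em invariant} if it is annihilated by $\nm$ and by all $E_{ii}$. Let
$\vartheta_m=\tau_{-\rho}(\theta_m)$ be the operator given by \eqref{theta} with
$\Lc-\rho$ in place of $\Lc$.

\begin{thm}\label{thm:inv}
All coefficients of $\vartheta_m\vac$, $m\geqslant1$, are invariants of
$V_{\rm tr}(\gl_N)$.
\end{thm}

\begin{proof}
For $N=1$ the bracket \eqref{aff} is zero and every vector is an invariant. For
$N\geqslant2$ the coefficients of $\tau_\mu(\theta_m)\vac$ lie in $Z$ by
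Lemma~\ref{lem:sing}. The projection $M\to M/\sum_i\la_iM=V_{\rm tr}(\gl_N)$ takes
$Z$ into the space of invariants and sends $\tau_\mu(\theta_m)\vac$ to
$\vartheta_m\vac$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cf}
A. Chervov and G. Falqui,
{\it Manin matrices and Talalaev's formula},
J. Phys. A {\bf 41} (2008), 194006.

\bibitem{cfr}
A. Chervov, G. Falqui and V. Rubtsov,
{\it Algebraic properties of Manin matrices 1},
Adv. in Appl. Math. {\bf 43} (2009), 239--315.

\bibitem{cfrs}
A. Chervov, G. Falqui, V. Rubtsov and A. Silantyev,
{\it Algebraic properties of Manin matrices II: $q$-analogues and integrable systems},
Adv. in Appl. Math. {\bf 60} (2014), 25--89.

\bibitem{cm}
A. V. Chervov and A. I. Molev,
{\it On higher order Sugawara operators},
Int. Math. Res. Not. (2009), 1612--1635.

\bibitem{ffr}
B. Feigin, E. Frenkel and N. Reshetikhin,
{\it Gaudin model, Bethe ansatz and critical level},
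Comm. Math. Phys. {\bf 166} (1994), 27--62.

\bibitem{fru}
B. Feigin, L. Rybnikov and F. Uvarov,
{\it $(\gl_n,\gl_m)$-duality and Olshanski homomorphism},
arXiv:2602.18275.

\bibitem{g}
M. Gorelik,
{\it On a generic Verma module at the critical level over affine Lie superalgebras},
arXiv:math/0504253.

\bibitem{ikr}
A. Ilin, J. Kamnitzer and L. Rybnikov,
{\it Gaudin models and moduli space of flower curves},
arXiv:2407.06424.

\bibitem{j}
B. Jur\v{c}o,
{\it Classical Yang--Baxter equations and quantum integrable systems},
J. Math. Phys. {\bf 30} (1989), 1289--1293.

\bibitem{km}
S. Ko\v{z}i\'{c} and A. Molev,
{\it Center of the quantum affine vertex algebra associated with trigonometric
$R$-matrix},
J. Phys. A {\bf 50} (2017), 325201.

\bibitem{k}
J.-M. Ku,
{\it Structure of the Verma module $M(-\rho)$ over Euclidean Lie algebras},
J. Algebra {\bf 124} (1989), 367--387.

\bibitem{mr}
A. Molev and E. Ragoucy,
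{\it Higher order Hamiltonians for the trigonometric Gaudin model},
arXiv:1802.06499.

\bibitem{t}
D. V. Talalaev,
{\it The quantum Gaudin system},
Funct. Anal. Appl. {\bf 40} (2006), 73--77.

\end{thebibliography}

\end{document}
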